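\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{titlesec}
\titleformat{\section}[block]{\centering\Large}{\thesection}{1em}{}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Periodic Inscription of Isosceles Trapezoids\\ without Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, finite-dimensional proof of Naseri Sadr's theorem that two disjoint periodic curves in $\C$ inscribe every isosceles trapezoid up to similarity. For smooth curves, the inscriptions are the critical points of one function on $S^1\times\R^N$, and Brouwer's fixed point theorem produces two of them. In particular, every smooth pair has two inscriptions, which was previously shown for generic pairs.
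\end{abstract}

\section{Introduction}

A \emph{periodic curve} is a continuous embedding $\gamma\colon\R\to\C$ with
\begin{equation*}
    \gamma(\tau+1)=\gamma(\tau)+i
\end{equation*}
for all $\tau$. We call it smooth if it is a smooth embedding, and we use the same letter for the curve and its image. As a periodic model of the square peg problem, Tao \cite{Tao} conjectured that the union of two disjoint periodic curves always contains the vertices of a square. Hugelmeyer \cite{Hug} proved this with the Floer homology of Lagrangian tori.

Naseri Sadr \cite{NS} extended the result to isosceles trapezoids, that is, trapezoids symmetric about the common perpendicular bisector of two parallel sides. His proof sets up Floer homology for non-compact Lagrangian cylinders, which requires controlling holomorphic strips at infinity. Versions for four curves were later obtained by Naseri Sadr \cite{NS4} and, for squares, by Valerio \cite{Val}, again through Floer homology. In this article we prove the theorem of \cite{NS} using calculus, classical facts about plane curves, and Brouwer's fixed point theorem.

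\begin{defi}[\cite{NS}]
Let $Q$ be an isosceles trapezoid. A \emph{balanced} inscription of $Q$ in a pair of periodic curves $(\gamma_1,\gamma_2)$ is a quadrilateral $p_1p_2p_3p_4$ similar to $Q$, with $p_1,p_2\in\gamma_1$ and $p_3,p_4\in\gamma_2$, whose sides $p_1p_2$ and $p_3p_4$ are parallel and satisfy $|p_1-p_2|\leq|p_3-p_4|$.
\end{defi}

\begin{thm}
\label{main}
Let $\gamma_1$ and $\gamma_2$ be disjoint periodic curves, and let $Q$ be an isosceles trapezoid. Then $Q$ has a balanced inscription in $(\gamma_1,\gamma_2)$. If both curves are smooth, then it has two that do not differ by a translation in $i\Z$.
\end{thm}

\begin{cor}
\label{rect}
Any two disjoint periodic curves inscribe rectangles of all aspect ratios.
\end{cor}

Theorem \ref{main} is the main theorem of \cite{NS} with the genericity hypothesis removed from its second assertion.

The idea is to describe each smooth curve by a generating function, and to add four such functions, one for each vertex, to the quadratic form $u^2-v^2$. The critical points of the sum \eqref{F} are exactly the inscriptions. This reduction is our contribution. The two tools we apply are classical, and we prove the cases we need in full. Proposition \ref{gf} is a case of Sikorav's existence theorem for generating functions \cite{Sik,LS}, obtained by Chaperon's method of broken geodesics \cite{Cha}. Proposition \ref{crit} is a case of the critical point theorem of Conley and Zehnder \cite{CZ}; we derive it from the Lyapunov--Perron formula for bounded solutions of an ODE. The symplectic approach to inscription problems comes from Greene and Lobb \cite{GL}, and we pass from smooth to continuous curves by a limit, as in \cite{Hug,NS}.

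\section{Symplectic Setting}

We identify $x+iy\in\C$ with $(x,y)\in\R^2$. After a similarity, the vertices of $Q$ are $ia,\,-ia,\,1-ib,\,1+ib$ for some $0<a\leq b$, which we fix from now on. For $z,w\in\C$, put
\begin{equation}
\label{vertices}
    p_1=z+iaw,\qquad p_2=z-iaw,\qquad p_3=z+w-ibw,\qquad p_4=z+w+ibw.
\end{equation}
If $p_1,p_2\in\gamma_1$ and $p_3,p_4\in\gamma_2$, then $w\neq0$ because the curves are disjoint, and so these points form a balanced inscription of $Q$. Its set of vertices determines $(z,w)$, since $z$ is the midpoint of the two vertices on $\gamma_1$ and $z+w$ is the midpoint of the two on $\gamma_2$.

Write $p_k=x_k+iy_k$, $t=\operatorname{Im}z$, and $w=u+iv$. The imaginary parts of \eqref{vertices} are
\begin{equation}
\label{Y}
    y_1=t+au,\qquad y_2=t-au,\qquad y_3=t+v-bu,\qquad y_4=t+v+bu.
\end{equation}
The real parts say that $\operatorname{Re}z=(x_1+x_2)/2$ and
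\begin{equation}
\label{X}
    x_2-x_1=2av,\qquad x_3-x_4=2bv,\qquad x_3+x_4-x_1-x_2=2u.
\end{equation}
Thus we must solve \eqref{Y} and \eqref{X} with the four points on the prescribed curves.

The only symplectic fact we need is a standard one in the plane. Call a diffeomorphism $\phi(x,y)=(X,Y)$ of $\R^2$ a \emph{step} if it preserves $dx\wedge dy$, commutes with translation by $i$, is the identity for large $|x|$, and satisfies $\partial Y/\partial y>0$ everywhere.

\begin{lem}
\label{steps}
Every smooth periodic curve $\gamma$ is the image of a vertical line under a composition of finitely many steps.
\end{lem}

\begin{proof}
A smooth non-contractible simple closed curve in the cylinder $\C/i\Z$ is smoothly isotopic to a circle $\{x=\text{const}\}$.\footnote{This is classical. For an explicit isotopy, identify the cylinder with $\C\setminus\{0\}$ by $p\mapsto e^{2\pi p}$, and let $\rho$ be a Riemann map from the unit disk onto the inside of the curve with $\rho(0)=0$. It extends to a diffeomorphism of the closed disk \cite[Theorems 3.5 and 3.6]{Pom}, and $\rho(se^{2\pi i\tau})/s$, $0\leq s\leq1$, is the isotopy.} So there is a smooth family of smooth periodic curves $c_s(\tau)=(x(s,\tau),y(s,\tau))$, $0\leq s\leq 1$, from a vertical line $c_0$ to a parametrization $c_1$ of $\gamma$. Translate each $c_s$ horizontally, keeping $c_1$ fixed, so that $\int_0^1x\,\partial_\tau y\,d\tau$ is independent of $s$. Differentiating this integral in $s$ and integrating by parts shows that
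\begin{equation*}
    h_s(\tau)=\int_0^\tau\det(\partial_sc_s,\partial_\tau c_s)\,d\tau
\end{equation*}
vanishes at $\tau=1$, so $h_s$ is $1$-periodic. Choose a compactly supported smooth function $H$ on $[0,1]\times\C/i\Z$ with $H_s(c_s(\tau))=h_s(\tau)$, and let $\psi_s$ be the flow on $\R^2$ of the divergence-free field $V_s=(\partial_yH_s,-\partial_xH_s)$. Along $c_s$ we have
\begin{equation*}
    \det(V_s,\partial_\tau c_s)=\partial_\tau h_s=\det(\partial_sc_s,\partial_\tau c_s).
\end{equation*}
Hence $V_s-\partial_sc_s$ is tangent to $c_s$, and $\psi_s$ carries the line $c_0$ onto $c_s$. For large $n$, the maps $\psi_{k/n}\circ\psi_{(k-1)/n}^{-1}$, $1\leq k\leq n$, are uniformly $C^1$-close to the identity, so they are steps. Their composition is $\psi_1$.
\end{proof}

\section{Generating Functions}

We say that a smooth function $S(y,\xi)$ on $\R\times\R^N$ or $\R/\Z\times\R^N$ is \emph{almost quadratic} if $S(y,\xi)-q(\xi)$ has bounded gradient for some non-degenerate quadratic form $q$ on $\R^N$. We allow $N=0$.

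\begin{defi}
A \emph{generating function} for a periodic curve $\gamma$ is an almost quadratic function $S$ on $\R\times\R^N$ such that $S(y+1,\xi)-S(y,\xi)$ is constant and
\begin{equation*}
    (y,\xi)\longmapsto\big(\partial_yS(y,\xi),\,y\big)
\end{equation*}
is a bijection from $\Sigma_S=\{\partial_\xi S=0\}$ onto $\gamma$.
\end{defi}

\begin{prop}
\label{gf}
Every smooth periodic curve has a generating function.
\end{prop}

\begin{proof}
The line $\{x=\alpha\}$ has the generating function $\alpha y$. By Lemma \ref{steps}, it is enough to construct a generating function for $\phi(\gamma)$, given a step $\phi(x,y)=(X,Y)$ and a generating function $S$ for $\gamma$.

For fixed $x$, the map $y\mapsto Y$ has positive derivative and commutes with adding $1$. Hence $(x,Y)$ are global coordinates on the plane. The form $(y-Y)\,dx+(X-x)\,dY$ has exterior derivative $dX\wedge dY-dx\wedge dy=0$, so it equals $dg$ for a function $g(x,Y)$. In other words, $\phi$ is given by the equations
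\begin{equation}
\label{g}
    y=Y+\partial_xg(x,Y),\qquad X=x+\partial_Yg(x,Y).
\end{equation}
The gradient of $g$ is $1$-periodic in $Y$ and vanishes for large $|x|$. So it is bounded, and $g(x,Y+1)=g(x,Y)$. Define
\begin{equation*}
    \tilde S(Y;\xi,x,\eta)=S(Y-\eta,\xi)+x\eta+g(x,Y).
\end{equation*}
This function is almost quadratic, with quadratic form $q(\xi)+x\eta$, and it changes by a constant when we add $1$ to $Y$. Put $y=Y-\eta$. The derivatives of $\tilde S$ in $\xi$, $\eta$, and $x$ vanish exactly when
\begin{equation*}
    \partial_\xi S(y,\xi)=0,\qquad x=\partial_yS(y,\xi),\qquad y=Y+\partial_xg(x,Y).
\end{equation*}
The first two equations say that $(y,\xi)$ is a point of $\Sigma_S$ and $(x,y)$ is the corresponding point of $\gamma$. By \eqref{g}, the third says that $Y$ is the second coordinate of $\phi(x,y)$, and then $\partial_Y\tilde S=x+\partial_Yg$ is the first coordinate. Therefore $(\partial_Y\tilde S,Y)$ maps $\Sigma_{\tilde S}$ bijectively onto $\phi(\gamma)$.
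\end{proof}

\begin{prop}
\label{crit}
An almost quadratic function $F(t,\zeta)$ on $\R/\Z\times\R^N$ has at least two critical points.
\end{prop}

\begin{proof}
After a linear change of $\zeta$, we have $F=\frac12\sum_j\epsilon_j\zeta_j^2+f$ with $\epsilon_j=\pm1$ and $|\nabla f|\leq C$. Suppose $F$ has at most one critical point, and choose $t_0$ so that $\{t_0\}\times\R^N$ contains none. We first find a bounded gradient flow line through this set.

The field $\nabla F$ grows at most linearly, so its flow is complete. Along a flow line $\Gamma(s)=(t(s),\zeta(s))$ with $t(0)=t_0$, we have
\begin{equation}
\label{ode}
    \dot\zeta_j=\epsilon_j\zeta_j+f_j(\Gamma(s)),\qquad\text{where } f_j=\partial f/\partial\zeta_j.
\end{equation}
View \eqref{ode} as a linear equation for $\zeta_j$ with a given bounded forcing term. It has the solution
\begin{equation*}
    \beta_j(s)=-\epsilon_j\int_0^\infty e^{-r}f_j\big(\Gamma(s+\epsilon_jr)\big)\,dr,
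\end{equation*}
which satisfies $|\beta_j|\leq C$. The map $\zeta(0)\mapsto\beta(0)$ is continuous by dominated convergence, and it sends the cube $[-C,C]^N$ to itself. By Brouwer's theorem it has a fixed point. For the corresponding flow line, $\zeta$ and $\beta$ solve the same linear equation with the same initial value. So $\zeta=\beta$, and $\Gamma$ stays in a compact set.

The function $F\circ\Gamma$ is bounded, and its derivative $|\nabla F(\Gamma)|^2$ is non-negative everywhere and positive at $s=0$. Hence it has finite limits $F_-<F_+$ as $s\to\mp\infty$ respectively, and $\nabla F(\Gamma(s))$ tends to $0$ along some sequence of times going to each end of $\R$. By compactness, $F_-$ and $F_+$ are both critical values of $F$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose first that the curves are smooth, and take generating functions $S_1$ and $S_2$ for them, with quadratic forms $q_1$ and $q_2$. Let $y_1,\dots,y_4$ be the linear functions of $(t,u,v)$ in \eqref{Y}, and define
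\begin{equation}
\label{F}
    F(t;u,v,\xi_1,\dots,\xi_4)=u^2-v^2+\frac{S_1(y_1,\xi_1)-S_1(y_2,\xi_2)}{a}+\frac{S_2(y_3,\xi_3)-S_2(y_4,\xi_4)}{b}.
\end{equation}
Adding $1$ to $t$ adds $1$ to every $y_k$ and leaves both numerators unchanged, so $F$ is $1$-periodic in $t$. It is almost quadratic, with the non-degenerate form
\begin{equation*}
    u^2-v^2+\frac{q_1(\xi_1)-q_1(\xi_2)}{a}+\frac{q_2(\xi_3)-q_2(\xi_4)}{b}.
\end{equation*}
By Proposition \ref{crit}, it has two critical points that are distinct modulo $t\mapsto t+1$.

Let $x_k=\partial_yS_1(y_k,\xi_k)$ for $k=1,2$ and $x_k=\partial_yS_2(y_k,\xi_k)$ for $k=3,4$, and put $p_k=x_k+iy_k$. At a critical point, the equations $\partial_{\xi_k}F=0$ give $p_1,p_2\in\gamma_1$ and $p_3,p_4\in\gamma_2$. The other three derivatives are
\begin{equation*}
    \partial_tF=\frac{x_1-x_2}{a}+\frac{x_3-x_4}{b},\qquad
    \partial_uF=2u+x_1+x_2-x_3-x_4,\qquad
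    \partial_vF=-2v+\frac{x_3-x_4}{b},
\end{equation*}
and they vanish exactly when \eqref{X} holds. So each critical point gives a balanced inscription of $Q$. The inscription determines the critical point: it determines $(t,u,v)$ through $(z,w)$, and $p_k$ determines $\xi_k$ by the definition of a generating function. Finally, adding $1$ to $t$ translates the inscription by $i$. Hence our two critical points give inscriptions that do not differ by a translation in $i\Z$.

Now let the curves be merely continuous. Choose smooth periodic curves $\gamma_j^n$ in the $1/n$-neighborhood of $\gamma_j$. (In the cylinder, approximate $\gamma_j$ by a generic closed polygon, split it into simple loops, keep a non-contractible one, and round its corners.) The images of $\gamma_1$ and $\gamma_2$ in the cylinder are compact and disjoint, so $\gamma_1^n$ and $\gamma_2^n$ are disjoint for large $n$. They then have an inscription \eqref{vertices} with parameters $(z_n,w_n)$, which we translate so that $0\leq\operatorname{Im}z_n\leq1$. All the curves lie in one vertical strip, so the real parts $x_k$ of the vertices are bounded. This bounds $\operatorname{Re}z_n=(x_1+x_2)/2$, and it bounds $w_n$ by \eqref{X}. A subsequence of $(z_n,w_n)$ therefore converges. Since $\gamma_1$ and $\gamma_2$ are closed sets, the limit satisfies $p_1,p_2\in\gamma_1$ and $p_3,p_4\in\gamma_2$. As observed after \eqref{vertices}, it is a balanced inscription of $Q$.
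\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{rect}}]
When $a=b$, the trapezoid $Q$ is a rectangle with sides $1$ and $2a$, and $a>0$ is arbitrary.
\end{proof}

\end{document}
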